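\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{defn}{Definition}

\begin{document}
\title{On the Nash problem for singularities with a crepant resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
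We determine the dimensions in which a projective crepant resolution forces the Nash map to be bijective. It does so up to dimension three, and there are isolated counterexamples in every dimension at least four. From dimension six on, the resolution in the counterexample can be chosen small.
\end{abstract}
\maketitle

\section{Introduction}
The arcs on a variety $X$ which start at a singular point form finitely many irreducible families. Nash \cite{nash} attached a divisorial valuation to each family. These valuations are essential: on any resolution, the center of such a valuation is a component of the preimage of $\Sing X$. The resulting inclusion is the Nash map, and the Nash problem is to decide for which varieties it is bijective.

The answer is positive for surfaces \cite{fp}, toric varieties \cite{ik} and Schubert varieties in Grassmannians \cite{dn}. Counterexamples were found by Ishii and Koll\'ar \cite{ik} in dimension at least four, and by de Fernex \cite{dF} and Johnson and Koll\'ar \cite{jk} in dimension three. The main general result is due to de Fernex and Docampo \cite{dFd}: every exceptional divisor on a minimal model over $X$ gives a Nash valuation.

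The most favourable case for this result is when $X$ has a smooth minimal model, for instance a crepant resolution $f:Y\to X$. If the exceptional set of $f$ is a divisor, then the essential valuations are its components (see \cite[Section 2]{ik}), so the Nash map is bijective. In general the exceptional set also has components of higher codimension, and a small resolution has no others. The theorem of \cite{dFd} says nothing about these components. As far as we know, it has remained open whether the Nash map is bijective for all varieties with a crepant resolution, or even with a small one. We answer both questions.

We work over $\Cc$. By a \emph{crepant resolution} we mean a projective birational morphism $f:Y\to X$ such that $Y$ is smooth, $X$ is normal and quasi-projective, $K_X$ is Cartier and $K_Y=f^*K_X$. It is \emph{small} if it contracts no divisor.

\begin{thm}\label{cthm}
For every $n\geq4$ there is an $n$-dimensional isolated Gorenstein canonical singularity which has a crepant resolution, two essential valuations and only one Nash valuation.
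\end{thm}

The bound on the dimension is sharp.

\begin{thm}\label{tthm}
Assume that $\dim X\leq 3$ and that $X$ has a crepant resolution. Then the Nash map of $X$ is bijective.
\end{thm}

For small resolutions we obtain the following. We do not know what happens in dimension five.

\begin{thm}\label{sthm}\leavevmode
\begin{enumerate}[(1)]
\item If $\dim X\leq4$ and $X$ has a small crepant resolution, then the Nash map of $X$ is bijective.
\item For every $n\geq6$ there is an $n$-dimensional isolated Gorenstein terminal singularity which has a small crepant resolution, two essential valuations and only one Nash valuation.
\end{enumerate}
\end{thm}

The positive statements rest on an estimate which holds in all dimensions. For a subvariety $W$ of a smooth variety, let $\ord_W$ be the valuation given by the multiplicity at the generic point of $W$.

\begin{pro}\label{dpro}
Let $f:Y\to X$ be a crepant resolution and let $W$ be an irreducible component of $f^{-1}(\Sing X)$. If $\ord_W$ is not a Nash valuation, then there is a component $W'$ of $f^{-1}(\Sing X)$ such that $\dim W'>\dim W$ and $f(W')\supset f(W)$.
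\end{pro}

Several of our tools come from earlier work. To prove Proposition \ref{dpro} we compare the orders of a Jacobian along a wedge, an idea taken from \cite{dFd}. As in \cite{ik} and \cite{dF}, the valuation missed in our counterexamples lies over the singular locus of a partial resolution. That singularity has type $cA$, so arcs through it can be deformed by the factorization method of \cite{jk}. We prove that the valuation is essential by the discrepancy method of \cite{dF}, together with a non-square condition like the one in \cite{jk}. The new point is to find such a singularity on a variety which is a flop of a smooth one. This is impossible in dimension three, where flops preserve smoothness \cite{k}.

The counterexamples and their resolutions are constructed in Section \ref{sCon}. Section \ref{sNash} treats Nash valuations and Section \ref{sEss} treats essential valuations. The theorems are deduced in Section \ref{sThm}, which ends with a closer look at the four-dimensional example.

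\section{Preliminary}
\subsection{Arcs and valuations}\label{sarc}
Our references are \cite{ik} and \cite{dF2}. Let $\Arc(X)$ be the arc space of $X$ and let $\pi_X:\Arc(X)\to X$ send an arc to its origin. A \emph{resolution} of $X$ is any proper birational morphism $f:Y\to X$ from a smooth variety.

For a subvariety $W\subsetneq Y$, the set $\pi_Y^{-1}(W)$ is irreducible. We write $N_W$ for the closure of its image in $\Arc(X)$. The order of vanishing along the generic arc of $N_W$ is the valuation $\ord_W$. One has
\[\pi_X^{-1}(\Sing X)=\bigcup_W N_W,\]
where $W$ runs over the irreducible components of $f^{-1}(\Sing X)$.

\begin{defn}
The valuation $\ord_W$ is a \emph{Nash valuation} if $N_W$ is an irreducible component of $\pi_X^{-1}(\Sing X)$. A divisorial valuation is \emph{essential} if, for every resolution $g:Y'\to X$, its center on $Y'$ is an irreducible component of $g^{-1}(\Sing X)$.
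\end{defn}

Nash valuations are essential. If an essential valuation has center $W$ on a resolution $Y$, then it equals $\ord_W$. Otherwise, after blowing up $W$ and resolving, its center would be strictly contained in the exceptional divisor.

Some authors allow only projective resolutions, or only those which are isomorphisms over the smooth locus. This can only enlarge the set of essential valuations, so our counterexamples remain valid under those conventions.

A \emph{wedge} on $X$ is a morphism $\Spec K[[\lambda,t]]\to X$, where $K\supset\Cc$ is a field. Its \emph{special arc} is obtained by setting $\lambda=0$, and its \emph{generic arc} is the induced arc over $K((\lambda))$. The special arc lies in the closure of the generic arc. We need two known lemmas.

\begin{lem}[Curve selection lemma, {\cite{re}, \cite[Theorem 3.10]{dF2}}]\label{csel}
If $N_W\subsetneq N_{W'}$, then there is a wedge whose special arc is the generic point of $N_W$ and whose generic arc lies in $N_{W'}\setminus N_W$.
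\end{lem}

\begin{lem}[Newton's lemma, {\cite[Lemma 7]{jk}}]\label{newton}
Let $F\in\Cc[[\lambda,t]]$ be such that $F(0,t)$ has finite order $m$. Then for some $r\geq1$ one can write
\[F(\lambda^r,t)=u(\lambda,t)\prod_{i=1}^m(t-\rho_i(\lambda)),\]
where $u$ is a unit and $\rho_i\in\lambda\Cc[[\lambda]]$.
\end{lem}

\subsection{Discrepancies}\label{sdis}
We write $a(X,v)$ for the discrepancy of a divisorial valuation $v$ with value group $\Z$. Suppose that $Y$ is smooth and that the center $Z$ of $v$ on $Y$ has codimension $c$. Then
\begin{equation}\label{edis}
a(Y,v)\geq c-1,\quad\text{with equality if and only if }v=\ord_Z.
\end{equation}
This follows from \cite[Lemmas 2.29 and 2.45]{km}. If $g:Y\to X$ is a resolution and $K_Y=g^*K_X+\Delta$, then $a(X,v)=a(Y,v)+v(\Delta)$.

A crepant resolution $f:Y\to X$ is an isomorphism exactly over the smooth locus of $X$. By Zariski's main theorem, no fibre over $\Sing X$ has an isolated point.

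\subsection{Crepant models of threefolds}\label{smmp}
Besides the minimal model program for klt threefolds, we use the following facts.
\begin{enumerate}[(1)]
\item Every canonical threefold $X$ has a projective crepant birational morphism $Y\to X$ with $Y$ terminal and $\Q$-factorial \cite[Theorems 6.23 and 6.25]{km}.
\item Two such models are connected by flops over $X$, and terminal threefold flops preserve the analytic types of the singularities (\cite{k}, \cite[Chapter 6]{km}). Hence if one of these models is smooth, all of them are.
\end{enumerate}

\section{Two families of crepant resolutions}\label{sCon}
\subsection{The singularities}
Fix $j\in\{1,2\}$ and $l\geq1$, and put $n=2j+l+1$. Let $k_1=l+2$ if $j=1$, and $(k_1,k_2)=(2,l+1)$ if $j=2$. In both cases
\[k_i\geq2,\qquad \sum_i k_i=j+l+1.\]
Let $T=(\Cc^*)^2$ act on an affine space with the following coordinates and weights:
\[
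\begin{array}{c|c|c|c}
x,\ y,\ z & e_i\ (1\leq i\leq j) & s_0,\dots,s_j & w_1,\dots,w_l\\ \hline
(1,0) & (1,-k_i) & (-1,1) & (0,1)
\end{array}
\]
We write $\mathbf x$, $\mathbf e$, $\mathbf s$, $\mathbf w$ for the four groups of coordinates.

Choose forms $g_i(\mathbf w)$ of degree $2k_i$ as follows. If $l=1$, let $g_i=w_1^{2k_i}$. If $l\geq2$, take them general, so that they define smooth hypersurfaces of $\Pp^{l-1}$ which meet transversally. Put
\[
H=\begin{cases} s_1e_1^3w_1^8 & \text{if } j=l=1,\\ \sum_{i=1}^j e_i^2g_i(\mathbf w) & \text{otherwise.}\end{cases}
\]
The polynomial $xy-z^2-H$ has weight $(2,0)$. Define
\[R=\Cc[\mathbf x,\mathbf e,\mathbf s,\mathbf w]/(xy-z^2-H),\qquad X=X_{j,l}=\Spec R^T.\]
The hypersurface $\Spec R$ is irreducible and smooth outside $(\mathbf x=0)$. So it is normal, and hence so is $X$. Let $o\in X$ be the image of the origin.

\subsection{The resolution}
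Let $\widehat Y\subset\Spec R$ be the open set where at least one of the following holds:
\begin{equation}\label{ess}
\mathbf x\neq0\text{ and }\mathbf w\neq0;\qquad \mathbf e\neq0\text{ and }\mathbf w\neq0;\qquad \mathbf x\neq0\text{ and }\mathbf s\neq0.
\end{equation}

\begin{pro}\label{res}
The group $T$ acts freely on $\widehat Y$, and $f:Y=\widehat Y/T\to X$ is a crepant resolution. The variety $X$ has dimension $n$ and $\Sing X=\{o\}$. The fibre $f^{-1}(o)$ has two irreducible components
\[V=(\mathbf e=0),\qquad W=(\mathbf s=0),\]
of codimensions $j$ and $j+1$ in $Y$.
\end{pro}
\begin{proof}
A point is semistable for the character $(1,1)$ if and only if $(1,1)$ lies in the cone spanned by the weights of its non-zero coordinates. This holds in each case of \eqref{ess}. At any other point, these weights $(a,b)$ all lie in one of the half planes $a+b\leq0$, $b\leq0$ or $a\leq0$. So $\widehat Y$ is the semistable locus.

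In each case of \eqref{ess} there are two non-zero coordinates whose weights form a basis of $\Z^2$. Hence the action is free, and setting two such coordinates equal to one gives a chart of $Y$. As a geometric invariant theory quotient, $Y$ is projective over $X$. Its dimension is $n$.

At a singular point of $\widehat Y$ we would have $\mathbf x=0$ and $dH=0$, and so $\mathbf e\neq0$ and $\mathbf w\neq0$. If $j=l=1$, this contradicts $\partial H/\partial s_1=e_1^3w_1^8$. In the other cases it gives $g_i(\mathbf w)=0$ whenever $e_i\neq0$, and $\sum e_i^2\,dg_i=0$. This contradicts the choice of the $g_i$. Thus $Y$ is smooth. The weights of all the coordinates add up to $(2,0)$, which is the weight of the equation. So $K_Y\sim0$ by adjunction.

A non-constant invariant monomial must involve a variable from $\mathbf e$, one from $\mathbf s$, and one from $(\mathbf x,\mathbf w)$. Hence a point where one of these three groups vanishes maps to $o$. All other points lie in $\widehat Y$. They are stable for the trivial character, because of the relations
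\[(1,-k_i)+k_i(-1,1)+(k_i-1)(1,0)=0=(1,-k_i)+(-1,1)+(k_i-1)(0,1),\]
whose coefficients are positive. It follows that $f^{-1}(o)=V\cup W$ and that $f$ is an isomorphism over $X\setminus\{o\}$. A nowhere vanishing $n$-form on $Y$ therefore generates $\omega_X$. So $K_X$ is Cartier and $f$ is crepant, and $o$ is a singular point.

Finally, the equation stays irreducible when we set $\mathbf e=0$ or $\mathbf s=0$. Hence $V$ and $W$ are irreducible of the stated codimensions, and neither contains the other.
\end{proof}

\subsection{The two valuations}\label{sval}
Put $\sigma=\ord_V$ and $\tau=\ord_W$. On the chart $Y_0=(xw_1\neq0)$ we can eliminate $y$. So $Y_0$ is an affine space with coordinates
\[z'=\frac zx,\qquad e_i'=\frac{e_iw_1^{k_i}}{x},\qquad s_i'=\frac{s_ix}{w_1},\qquad w_m'=\frac{w_m}{w_1}\quad(m\geq2).\]
Here $V$ is defined by the $e_i'$ and $W$ by the $s_i'$, and $y/x$ vanishes identically on neither. Together with \eqref{edis} this gives the following.

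\begin{lem}\label{val}\leavevmode
\begin{enumerate}[(1)]
\item If $M$ is a Laurent monomial of weight zero, then $\sigma(M)$ is its total degree in $\mathbf e$ and $\tau(M)$ is its total degree in $\mathbf s$.
\item The residue field $\kappa(\tau)$ is the purely transcendental extension of $\Cc$ with independent generators $z'$, $e_i'$, $w_m'$ and $s_i/s_0$ $(i\geq1)$.
\item We have $a(X,\sigma)=j-1$ and $a(X,\tau)=j$. Every divisorial valuation other than $\sigma$ with center $o$ has discrepancy at least $j$.
\end{enumerate}
\end{lem}

\section{Nash valuations of singularities with a crepant resolution}\label{sNash}
\subsection{General situation}
\begin{lem}\label{jac}
Let $f:Y\to X$ be any crepant resolution and let $W\subset Y$ be a subvariety of codimension $c\geq1$. Consider a wedge whose special arc is the generic point of $N_W$ and whose generic arc is not in $N_W$. Lift the generic arc to $Y$, and let $Z$ be the closure of its origin. Then $Z$ has codimension less than $c$.
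\end{lem}
\begin{proof}
Let $n=\dim X$ and let $\Spec A\to X$ be the wedge, where $A=K[[\lambda,t]]$. We may assume that $X$ is affine and that $\omega_X$ has a generator $\omega$. No non-zero function vanishes identically on the special arc, so $\Cc(X)$ embeds in the local ring $A_{(\lambda)}$.

Write $\omega=h\,du_1\wedge\dots\wedge du_n$ with $h,u_k\in\Cc(X)$. For $\Cc$-derivations $\delta_1,\dots,\delta_n$ of $A$, put
\[J(\delta_1,\dots,\delta_n)=h\det(\delta_iu_k)\in\Frac A.\]
This does not depend on the expression chosen for $\omega$. If $\pp\subset A$ has height one, then $A_\pp$ dominates a local ring of $Y$. Taking the $u_k$ to be local coordinates there, we see that $J\in A_\pp$. Hence $J\in A$.

\emph{The special arc.} Choose local coordinates $u_1,\dots,u_n$ near the generic point of $W$ with $W=(u_1=\dots=u_c=0)$. Then $h$ is a unit there, since $f$ is crepant. The special arc lifts to the generic point of $\pi_Y^{-1}(W)$. So it is given by $u_k=\sum_m u_{k,m}t^m$, where $u_{k,0}=0$ for $k\leq c$ and the remaining $u_{k,m}\in K$ are algebraically independent over $\Cc$.

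Let $D_k$ be a derivation of $K$ extending $\partial/\partial u_{k,1}$ for $2\leq k\leq c$, and $\partial/\partial u_{k,0}$ for $k>c$. Let it act on $A$ through the coefficients. Put
\[J_0=J(t\partial_t,D_2,\dots,D_n).\]
Modulo $\lambda$ the matrix is triangular, and $J_0\equiv h\,t^c\,\partial_tu_1$. Thus $J_0(0,t)$ has order exactly $c$.

\emph{The generic arc.} The ring $A_{(t)}$ dominates $\Oo_{Y,Z}$. Let $c'$ be the codimension of $Z$, and compute $J$ in local coordinates of which the first $c'$ define $Z$. These $c'$ coordinates are divisible by $t$ in $A_{(t)}$. Each of the derivations
\[\partial_\lambda,\ t\partial_t,\ D_2,\dots,D_n\]
preserves the ideal $(t)$. So the value of $J$ on any $n$ of them is divisible by $t^{c'}$. Applying this to $J_0$ gives $c'\leq c$.

\emph{Equality is impossible.} Suppose that $c'=c$. Then $J_0$ is $t^c$ times a unit of $A$, and it divides all the values of $J$ just considered. By Cramer's rule there are $b_1,\dots,b_n\in A$ such that
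\[\xi=\partial_\lambda-b_1t\partial_t-\sum_{k\geq2}b_kD_k\]
kills $u_1,\dots,u_n$. It therefore kills $\Cc(X)$.

Let $\phi\in\Oo(X)$ be non-zero and write $\phi=t^m\psi$ in $A$, with $t\nmid\psi$. From $\xi\phi=0$ we get $\xi\psi=mb_1\psi$. Now $\xi$ induces a derivation of $A/(t)=K[[\lambda]]$ which sends $\lambda$ to $1$. Such a derivation lowers by one the order of any non-zero non-unit. Hence $\psi$ is a unit.

So every $\phi$ has the same order on the generic arc as on the special arc. The generic arc thus induces the valuation $\ord_W$, and its lift to $Y$ starts in $W$. Then it lies in $N_W$, a contradiction.
\end{proof}

\subsection{The singularities $X_{j,l}$}
We return to the notation of Section \ref{sCon}.

\begin{pro}\label{onenash}
We have $N_W\subset N_V$. Hence $\sigma$ is the only Nash valuation of $X_{j,l}$.
\end{pro}
\begin{proof}
Consider the $\Cc$-valued arcs on $Y_0$ which start in $W$, and along which $s_0'$ has order one and $y/x$ has order zero. They are dense in $\pi_Y^{-1}(W)$. So it is enough to show that the image in $\Arc(X)$ of such an arc lies in $N_V$.

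Represent the arc by a $\Cc[[t]]$-point of $\Spec R$ with $x=w_1=1$, and act on it by the element $(s_0(t),1)\in T(\Cc((t)))$. This does not change the arc on $X$. We obtain a $\Cc[[t]]$-point of $\Spec R$ with $s_0=w_1=1$. Its coordinates $x$ and $y$ have order one, and $z$ and the $e_i$ vanish at $t=0$. Write $x(t)=tx_0(t)$, and let $H(t)$ be the value of $H$ at this point.

Put $F(\lambda,t)=(z(t)+\lambda)^2+H(t)$. The series $F(0,t)=x(t)y(t)$ has order two, so Lemma \ref{newton} gives
\[F(\lambda^r,t)=u(\lambda,t)(t-\rho_1(\lambda))(t-\rho_2(\lambda)).\]
Keep $\mathbf e$, $\mathbf s$ and $\mathbf w$ unchanged, and replace $x$, $y$, $z$ by
\[x_0(t)(t-\rho_1(\lambda)),\qquad \frac{u(\lambda,t)}{x_0(t)}(t-\rho_2(\lambda)),\qquad z(t)+\lambda^r.\]
This is a wedge on $\Spec R$. It induces a wedge on $X$ whose special arc is the given one. At the origin of the generic arc we have $z=\lambda^r\neq0$, $w_1=1$ and $\mathbf e=0$. So the generic arc lies in $\widehat Y$, and its image in $Y$ starts in $V$. Hence the special arc belongs to $N_V$.
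\end{proof}

\section{Essential valuations of singularities with a crepant resolution}\label{sEss}
\subsection{Threefolds}
\begin{lem}\label{three}
Let $f:Y\to X$ be a crepant resolution of a threefold. Let $D\subset Y$ be an exceptional prime divisor and let $C\subset Y$ be a curve with $f(C)\subset f(D)$. Then $\ord_C$ is not essential.
\end{lem}
\begin{proof}
Since $f$ is birational and $X$ is quasi-projective, there is an effective divisor $G$ which is linearly equivalent to $-D$ over $X$. For small $\epsilon>0$ the pair $(Y,\epsilon G)$ is klt. Run its minimal model program over $X$. Every step is trivial on the canonical class and contracts a ray on which the transform of $D$ is positive. In particular $D$ is never contracted.

The program ends with a $\Q$-factorial threefold $Y_1$, crepant over $X$, on which the transform $D_1$ of $D$ is such that $-D_1$ is nef over $X$. By \cite[Lemma 3.39]{km}, every fibre of $Y_1\to X$ which meets $D_1$ is contained in $D_1$. So $D_1$ contains the preimage of $f(D)$.

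Let $Y_2\to Y_1$ be a $\Q$-factorial terminal crepant model. By Section \ref{smmp} it is smooth, so it is a resolution of $X$. The preimage of $D_1$ in $Y_2$ is a divisor, because $D_1$ is $\Q$-Cartier. This divisor lies over $\Sing X$ and contains the center of $\ord_C$. That center is not itself a divisor, since $a(X,\ord_C)=1$. Hence it is not a component of the preimage of $\Sing X$.
\end{proof}

\subsection{The singularities $X_{j,l}$}
We begin with an elementary observation. For a regular local ring $(\Oo,\mm,\kappa)$, a bar denotes the initial form in the polynomial ring $\bigoplus_d\mm^d/\mm^{d+1}$.

\begin{lem}\label{two}
Assume that $\dim\Oo=2$. Let $x,y,z,e\in\mm\setminus\mm^2$ generate $\mm$, and suppose that $xy=z^2+he^2$ with $h\in\Oo$.
\begin{enumerate}[(1)]
\item If $h$ is a unit, then $-\bar h$ is a square in $\kappa$.
\item The element $h$ is not the product of $e$ and a unit.
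\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\bar x\bar y=\bar z^2+\bar h\bar e^2$. If $\bar z$ and $\bar e$ were proportional, then all four linear forms would be proportional, and the four elements could not generate $\mm$. So $\bar z$ and $\bar e$ are independent. The binary form $\bar z^2+\bar h\bar e^2$ splits over $\kappa$, which proves the claim.

(2) Otherwise $\bar x\bar y=\bar z^2$, so $\bar x$, $\bar y$ and $\bar z$ are proportional and $\mm=(x,e)$. In the discrete valuation ring $\Oo/(x)$, the square $z^2=-he^2$ then has valuation three. This is absurd.
\end{proof}

The first step of the next proof is the discrepancy argument of \cite{dF} and \cite{jk}. We then write the coordinates on a hypothetical resolution and compare their orders along two valuations, as is done for cyclic quotients in \cite[Section 5]{ch}.

\begin{pro}\label{tess}
The valuation $\tau$ is essential over $X=X_{j,l}$.
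\end{pro}
\begin{proof}
Suppose not. Then there is a resolution $g:Y'\to X$ on which the center $Z$ of $\tau$ is strictly contained in a component $Z'$ of $g^{-1}(o)$. Let $c>c'\geq1$ be the codimensions of $Z$ and $Z'$.

\emph{Step 1: discrepancies.} Write $K_{Y'}=g^*K_X+\Delta$. The divisor $\Delta$ is effective because $X$ is canonical, so $\tau(\Delta)\geq\mult_Z\Delta\geq\mult_{Z'}\Delta$. By \eqref{edis} and Lemma \ref{val}(3),
\[j=a(Y',\tau)+\tau(\Delta)\geq c-1+\mult_{Z'}\Delta\geq a(X,\ord_{Z'})+1\geq j.\]
Equality holds throughout. Therefore
\[\tau=\ord_Z,\qquad \sigma=\ord_{Z'},\qquad c=c'+1,\qquad 2\leq c\leq j+1.\]
Let $(\Oo,\mm,\kappa)$ be the local ring of $Y'$ at the generic point of $Z$. Then $\tau$ is the $\mm$-adic order, so $\kappa(\tau)$ has transcendence degree $c-1$ over $\kappa$. The valuation $\sigma$ is non-negative on $\Oo$.

\emph{Step 2: lifting the coordinates.} Choose a $\Cc(X)$-point of $\widehat Y$ over the generic point of $Y$. Let $\pp\subset\Oo$ be a prime of height one. The map $\Spec\Oo_\pp\to X$ lifts to $Y$, and then to $\widehat Y$. So the coordinates of our point become $\pp$-integral after we act by an element of $T(\Cc(X))$ with suitable $\pp$-adic orders. For almost all $\pp$ these orders can be taken to be zero. Since $\Oo$ is factorial, a single element of $T(\Cc(X))$ works for all $\pp$.

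We may thus regard $x,y,z,e_i,s_i,w_m$ as non-zero elements of $\Oo$. They satisfy $xy=z^2+H$, and each Laurent monomial of weight zero in them is the corresponding rational function on $X$. Put $\alpha=\tau(x)$ and $\beta=\tau(w_1)$. By Lemma \ref{val}(1),
\[\tau(x)=\tau(y)=\tau(z)=\alpha,\quad \tau(w_m)=\beta,\quad \tau(e_i)=\alpha-k_i\beta,\quad \tau(s_i)=1-\alpha+\beta.\]
All these integers are non-negative, and $k_i\geq2$. Hence $(\alpha,\beta)$ is $(0,0)$, $(1,0)$ or $(2,1)$. The last case requires every $k_i$ to be $2$, that is, $j=2$ and $l=1$.

If $(\alpha,\beta)=(0,0)$, then $e_1'=e_1w_1^{k_1}/x$ is a unit of $\Oo$. This contradicts $\sigma(e_1')=1$.

\emph{Step 3: the case $(\alpha,\beta)=(1,0)$.} The $s_i$ and $w_m$ are units. Acting by $T(\Oo)$, we may assume that $s_0=w_1=1$. Then $x=s_0'$ and $e_i=e_i's_0'$, so $\sigma(e_i)=1$.

The elements $x,y,z,e_i$ have order one. By Lemma \ref{val}(2), the ratios of their initial forms generate $\kappa(\tau)$ over $\kappa$. These forms must therefore span $\mm/\mm^2$.

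Suppose that $c=3$. Then $j=2$, and the five linear forms define an injective linear map $\kappa^3\to\kappa^5$. Its image is totally isotropic for the non-degenerate quadratic form $xy-z^2-\bar g_1e_1^2-\bar g_2e_2^2$. This is impossible, so $c=2$.

Now $Z'$ is a divisor on which every $e_i$ vanishes. As $e_i$ has order one, it is a local equation of $Z'$. In particular $e_2/e_1$ is a unit when $j=2$. We obtain $xy=z^2+he_1^2$ and $\mm=(x,y,z,e_1)$, where
\[
h=\begin{cases} s_1e_1 & \text{if } j=l=1,\\ g_1(1,w_2',\dots,w_l') & \text{if } j=1,\ l\geq2,\\ g_1(1,w_2',\dots,w_l')+(e_2'/e_1')^2\,g_2(1,w_2',\dots,w_l') & \text{if } j=2.\end{cases}
\]
The first case contradicts Lemma \ref{two}(2). In the second case $\bar h$ is a non-constant square-free polynomial in the $w_m'$. In the third it is a quadratic polynomial in $e_2'/e_1'$ with distinct roots. By Lemma \ref{val}(2), in these two cases $h$ is a unit and $-\bar h$ is not a square in $\kappa(\tau)$. This contradicts Lemma \ref{two}(1).

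\emph{Step 4: the case $(\alpha,\beta)=(2,1)$.} Here $j=2$ and $l=1$, and we write $w=w_1$. The $s_i$ and $e_i$ are units, and we may assume that $s_0=e_1=1$. Then
\[xy=z^2+hw^4,\qquad h=1+e_2^2=1+(e_2'/e_1')^2.\]
As before, $h$ is a unit and $-\bar h$ is not a square in $\kappa(\tau)$. Since $w=we_1s_0$ and $x=xe_1s_0^2$ are monomials of weight zero, we have $\sigma(w)=\sigma(x)=1$. In the same way $\sigma(y)=\sigma(z)=1$. The field $\kappa(\tau)$ is generated over $\kappa$ by the ratios of the quadratic forms $\bar x,\bar y,\bar z,\bar w^2$.

We claim that these ratios have transcendence degree at most one. Over the algebraic closure of $\kappa$ we have $\bar x\bar y=\zeta_+\zeta_-$, where $\zeta_\pm=\bar z\pm\sqrt{-\bar h}\,\bar w^2$. If $\bar x$ is proportional to $\zeta_+$ or $\zeta_-$, then all four forms lie in a pencil and the claim holds. Otherwise there are linear forms $p,p',q,q'$ with
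\[\bar x=pp',\qquad \bar y=qq',\qquad \zeta_+=pq,\qquad \zeta_-=p'q'.\]
The form $pq-p'q'$ is a multiple of $\bar w^2$, so it has rank one. A non-degenerate quadratic form in four variables has rank at least two on every hyperplane. Hence $p,p',q,q'$ span a space of dimension at most two, and the claim follows.

Thus $c=2$, and $w$ is a local equation of the divisor $Z'$. The elements $x_1=x/w$, $y_1=y/w$ and $z_1=z/w$ lie in $\Oo$, have order one, and satisfy $x_1y_1=z_1^2+hw^2$. The ratios of $\bar x_1,\bar y_1,\bar z_1,\bar w$ generate $\kappa(\tau)$ over $\kappa$, so $\mm=(x_1,y_1,z_1,w)$. This again contradicts Lemma \ref{two}(1).
\end{proof}

\section{Proof of the main theorems}\label{sThm}

\begin{proof}[Proof of Theorem \ref{cthm}]
Take $X=X_{1,n-3}$. By Proposition \ref{res} it has an isolated singularity and a crepant resolution, so it is canonical and Gorenstein. By Section \ref{sarc}, only $\sigma$ and $\tau$ can be essential. Proposition \ref{onenash} shows that $\sigma$ is the only Nash valuation, and Proposition \ref{tess} shows that $\tau$ is essential.
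\end{proof}

\begin{proof}[Proof of Proposition \ref{dpro}]
By Lemma \ref{csel} there is a wedge whose special arc is the generic point of $N_W$ and whose generic arc lies in $\pi_X^{-1}(\Sing X)\setminus N_W$. Let $Z$ be as in Lemma \ref{jac}. Then $Z\subset f^{-1}(\Sing X)$ and $\dim Z>\dim W$. The origin of the generic arc specializes in $X$ to the origin of the special arc, so $f(Z)\supset f(W)$. Take for $W'$ a component of $f^{-1}(\Sing X)$ containing $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tthm}]
Let $f:Y\to X$ be a crepant resolution. An essential valuation has the form $\ord_W$, where $W$ is a component of $f^{-1}(\Sing X)$, and $\dim W\geq1$ by Section \ref{sdis}. Suppose that it is not a Nash valuation. By Proposition \ref{dpro}, $X$ is a threefold, $W$ is a curve, and $f(W)\subset f(D)$ for some exceptional prime divisor $D$. This contradicts Lemma \ref{three}.
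\end{proof}

\begin{proof}[Proof of Theorem \ref{sthm}]
(1) By Theorem \ref{tthm} we may assume that $\dim X=4$. The components of the exceptional set $f^{-1}(\Sing X)$ have dimension one or two. Suppose that one of them is a curve $C$. It is contracted by $f$. It is also rational, since the exceptional set of a crepant resolution is covered by rational curves \cite{ka}.

The normalization $\Pp^1\to C\subset Y$ moves in an irreducible family of maps of dimension at least $-K_Y\cdot C+4=4$ \cite[II.1.2]{k2}. These maps are all contracted by $f$, so they sweep out an irreducible subset of the exceptional set containing $C$. Hence they all have image $C$. But the birational maps $\Pp^1\to C$ form a family of dimension three, a contradiction.

So every component $W$ is a surface. By Proposition \ref{dpro} each $\ord_W$ is a Nash valuation, and these include all the essential valuations.

(2) Take $X=X_{2,n-5}$. The components $V$ and $W$ have codimensions two and three. So the resolution of Proposition \ref{res} is small and $X$ is terminal. We conclude by Propositions \ref{onenash} and \ref{tess}, as in the proof of Theorem \ref{cthm}.
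\end{proof}

\begin{eg}
The four-dimensional counterexample $X_{1,1}$ is the affine quotient of
\[(xy=z^2+s_1e^3w^8)\subset\Cc^7_{(x,y,z,e,s_0,s_1,w)}\]
by the action of $(\Cc^*)^2$ with weights
\[\begin{pmatrix}1&1&1&1&-1&-1&0\\0&0&0&-3&1&1&1\end{pmatrix}.\]
The divisor $V$ is a $\Pp^2$-bundle over the conic $xy=z^2$. The surface $W$ is the quadric cone $(xy=z^2)\subset\Pp^3_{(x:y:z:e)}$, and it meets $V$ along the conic.

Replacing the character $(1,1)$ by $(-1,2)$ flops $W$ to a curve. The new model contains the chart $s_0=w=1$, which is
\[(xy=z^2+s_1e^3)\subset\Cc^5_{(x,y,z,e,s_1)}.\]
The center of $\tau$ on this chart is the curve $(x=y=z=e=0)$, and it lies in the transform $(e=0)$ of $V$. If the chart were smooth, this would show that $\tau$ is not essential, as in Lemma \ref{three}. Instead it has $cA_1$ singularities along the curve. The arcs of $\tau$ can still be moved into the divisor, but no resolution places the center of $\tau$ inside a larger component of the fibre over $o$.
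\end{eg}

\end{document}
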